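\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}
\newcommand{\bGr}{\overline{\mathrm{Gr}}}
\newcommand{\bW}{\overline{\mathcal W}}
\newcommand{\bM}{\overline{\mathcal M}}
\newcommand{\bH}{\overline{\mathcal H}}
\newcommand{\ul}{\underline{\lambda}}
\newcommand{\un}{\underline{\nu}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fg}{\mathfrak g}
\newcommand{\So}{\Sigma^{\circ}}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
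\newtheorem{problem}[subsection]{Problem}
\theoremstyle{remark}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Existence of singular monopoles]{Existence of singular monopoles on the product of a circle and a Riemann surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Charbonneau and Hurtubise, and Smith for general gauge groups, identified irreducible monopoles on $S^1\times\Sigma$ having Dirac singularities with stable multiplicative Higgs bundles on the Riemann surface $\Sigma$. We determine when these objects exist, for every genus, every connected reductive group and every topological type. Besides Abel's condition there is exactly one obstruction. It occurs in positive genus, in types $A$ and $C$, for a single singularity of minimal charge and the trivial topological type. In genus at most one we also describe the singularities of the moduli stack along the bubbling strata, and in genus zero we prove that it is irreducible in each degree.
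\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected complex reductive group and $\Sigma$ a compact connected Riemann surface of genus $g$. Fix distinct points $x_1,\dots,x_N\in\Sigma$ with complement $\So$, and dominant coweights $\ul=(\lambda_1,\dots,\lambda_N)$. Put $\mathcal O=\mathbb C[\![z]\!]$. A \emph{pair of type $\ul$} is a $G$-bundle $E$ on $\Sigma$ with an algebraic automorphism $\rho$ of $E|_{\So}$ that lies in $G(\mathcal O)z^{\lambda_i}G(\mathcal O)$ in a local coordinate and trivialization at $x_i$. Pairs are also called multiplicative Higgs bundles. Their moduli spaces carry integrable systems \cite{HM,EP}, and they are used to study orbital integrals of spherical Hecke functions \cite{FN,Bou,Wang}.

In gauge theory, pairs describe monopoles. A smooth solution of the Bogomolny equation on a closed three-manifold is flat, so one allows Dirac singularities \cite{Pau,KW}. On $S^1\times\Sigma$, scattering around the circle turns a monopole with a singularity of charge $\lambda_i$ at $(t_i,x_i)$ into a pair of type $\ul$. For $U(n)$, Charbonneau and Hurtubise proved that this is a bijection from irreducible Hermitian--Einstein monopoles to $t$-stable pairs \cite[Theorem 1.1]{CH}. The stability condition depends on $t=(t_1,\dots,t_N)$ and is recalled in Section \ref{Sec: Monomial}. Smith extended the correspondence to other compact connected groups \cite{Smi}. The correspondence does not say whether either side is nonempty.

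\begin{problem}\label{Prob}
For which charges, positions and topological types is there an irreducible singular monopole on $S^1\times\Sigma$, or equivalently a $t$-stable pair?
\end{problem}

Examples and dimension formulas can be found in \cite{CH,HM}. The usual source of stable pairs is an irreducible spectral or cameral curve, which is available when the charges are large compared with the genus; see \cite{HM,FN,Bou,Wang}. This cannot settle Problem \ref{Prob}. For fixed charges at general points of a curve of large genus, the characteristic polynomial of $\Ad\rho$ is forced to be constant. To our knowledge no criterion valid in all genera was known, even for $U(n)$.

The main result of this note is such a criterion. A pair has two topological invariants. One is the degree $\delta\in\pi_1(G)$ of $E$. The other is a class $\kappa\in H^1(\So,\pi_1(G))$, the obstruction to lifting $\rho$ to the universal cover of $G$. Its value on a small loop around $x_i$ is the class $[\lambda_i]$. We call any $(\delta,\kappa)$ with this property a \emph{topological type} for $\ul$.

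For a simple adjoint group let $\theta^\vee$ be the coroot of the highest root. We say that $(\ul,\delta,\kappa)$ is \emph{exceptional} if all of the following hold:
\begin{itemize}
\item $g\ge1$, and the group has type $A$ or $C$ (including $B_2=C_2$);
\item one $\lambda_i$ equals $\theta^\vee$ and the others are zero;
\item $\delta=0$ and $\kappa=0$.
\end{itemize}

\begin{theorem}\label{Thm: Existence}
Suppose that $\ul$ has nonzero image in every simple factor of $G_{\mathrm{ad}}$. Let $(\delta,\kappa)$ be a topological type for $\ul$, and let $t\in\mathbb R^N$. A $t$-stable pair with invariants $(\ul,\delta,\kappa)$ exists if and only if
\begin{itemize}
\item[(1)] the image of $\kappa$ in $H^1(\So,\pi_1(G_{\mathrm{ab}}))$ is the class of a morphism $\So\to G_{\mathrm{ab}}=G/[G,G]$, and
\item[(2)] there is no simple factor of $G_{\mathrm{ad}}$ in which the image of $(\ul,\delta,\kappa)$ is exceptional.
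\end{itemize}
In that case one pair can be chosen which is $t$-stable for all $t$.
\end{theorem}

Condition (1) is Abel's condition, whose necessity is observed in \cite{CH}. It is vacuous for semisimple $G$. The hypothesis on $\ul$ only excludes simple factors in which the monopole has no singularity and is therefore flat. For $U(n)$ the charges are decreasing sequences $\vec k_i\in\mathbb Z^n$, and we obtain the following.

\begin{corollary}\label{Cor: Unitary}
Suppose that some $\vec k_i$ is nonconstant, and put $D=\sum_i\tr(\vec k_i)\,x_i$. An irreducible Hermitian--Einstein $U(n)$-monopole on $S^1\times\Sigma$, of degree $k_0$ on $\{0\}\times\Sigma$ and with singularities of charge $\vec k_i$ at $(t_i,x_i)$, exists if and only if $D$ is principal and we are not in the following case: $g\ge1$, $n$ divides $k_0$, exactly one $\vec k_i$ is nonconstant, it has the form $(a+1,a,\dots,a,a-1)$, and $D/n$ is principal.
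\end{corollary}

In Section \ref{Sec: Monomial} we construct pairs for which $E$ is induced from a maximal torus and $\rho$ lifts a Coxeter element, and we prove that they are stable. They are modelled on the value at the origin of the Steinberg section used in \cite{FN,Bou}. Allowing arbitrary Weyl conjugates of the charges lets us control the degree. In Section \ref{Sec: Existence} we use a dimension theorem of Bouthier and Chi to reduce to minimal charges, and prove Theorem \ref{Thm: Existence}.

In Section \ref{Sec: Singularities} we study the moduli stack in low genus. Let $\bM^{\ul}$ be the stack of pairs of type $\un\le\ul$, meaning $\nu_i\le\lambda_i$ for all $i$. The lower strata correspond to monopole bubbling \cite{KW}. Let $\bW^{\lambda}_{\nu}$ be the transversal slice to $\Gr^\nu$ in the affine Schubert variety $\bGr^\lambda$, and put $d_\lambda=\dim\Gr^\lambda$ and $d_{\ul}=\sum_id_{\lambda_i}$.

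\begin{theorem}\label{Thm: Low Genus}
Let $G$ be almost simple, $\ul\ne0$ and $g\le1$.
\begin{itemize}
\item[(1)] The $t$-stable pairs form an open substack of $\bM^{\ul}$ of pure dimension $d_{\ul}$. At a pair of type $\un$ it is smoothly equivalent to $\prod_i\bW^{\lambda_i}_{\nu_i}$ at its base point.
\item[(2)] If $g=0$ and $\sum_i[\lambda_i]=0$, then for every $\delta\in\pi_1(G)$ the stack of $t$-stable pairs of type $\ul$ and degree $\delta$ is nonempty, smooth and irreducible.
\end{itemize}
\end{theorem}

\noindent Parts of (1) have been known in other forms. Smoothness of the open stratum at simple pairs in genus one is in \cite{HM}. Local models over parts of the generically regular semisimple locus are in \cite{Bou,Wang}.

\section{Monomial Pairs}\label{Sec: Monomial}

\subsection{Invariants and stability}
Let $\widetilde G\to G$ be the universal cover. Conjugation lifts to $\widetilde G$, so $E\times^G\widetilde G\to E\times^GG$ is a $\pi_1(G)$-torsor. Its pullback along $\rho$ defines $\kappa$. Near $x_i$ we have $\rho=k_1z^{\lambda_i}k_2$ with $k_1,k_2$ holomorphic, so the local monodromy of $\kappa$ is $[\lambda_i]$.

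An \emph{invariant reduction} is a reduction $E_P$ of $E$ to a proper parabolic subgroup which is preserved by $\rho$ over $\So$. It is determined by its generic fiber. It gives a subbundle $\fp_E\subset\ad E$, and a unit $\chi_P(\rho)$ on $\So$, where $\chi_P$ is the character of $P$ on $\det\fp$. Put
\[
\deg_t E_P=\deg\fp_E-\sum_it_i\ord_{x_i}\chi_P(\rho).
\]
The pair is \emph{$t$-stable} if $\deg_tE_P<0$ for every invariant reduction. It is enough to test maximal parabolics, because $\chi_P$ is a positive rational combination of the $\chi_{P'}$ with $P'\supset P$ maximal. For $GL_n$ this is the slope condition of \cite{CH}, with $t_i$ measured in units of the length of the circle.

If $\rho$ has finite order, or if only one $\lambda_i$ is nonzero, then every $\chi_P(\rho)$ is constant. The condition is then independent of $t$, and we just say \emph{stable}.

\begin{lemma}\label{Lemma: Adjoint}
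It suffices to prove Theorem \ref{Thm: Existence} for simple adjoint groups.
\end{lemma}

\begin{proof}
A pair is $t$-stable if and only if its images in all simple factors of $G_{\mathrm{ad}}$ are. The image of $\rho$ in $G_{\mathrm{ab}}$ is a morphism as in (1). So the simple adjoint case gives necessity.

Conversely, assume (1) and (2). The simple adjoint case gives a pair for $G'=G_{\mathrm{ad}}\times G_{\mathrm{ab}}$, stable for all $t$, whose invariants are the images of $(\ul,\delta,\kappa)$. The isogeny $G\to G'$ is injective on coweights and on fundamental groups. The obstructions to lifting the bundle and the automorphism are the images of $\delta$ and $\kappa$ with coefficients in $\pi_1(G')/\pi_1(G)$, so they vanish. By injectivity the lift has invariants $(\ul,\delta,\kappa)$.
\end{proof}

\subsection{Coxeter elements}
Until the end of Section \ref{Sec: Existence}, $G$ is simple and adjoint of rank $r$. Let $T$ be a maximal torus, $W$ the Weyl group, $\Lambda=X_*(T)$ the coweight lattice and $Q$ the coroot lattice. Then $\pi_1(G)=\Lambda/Q$, and we identify this group with the center of $\widetilde G$. The fundamental coweights are denoted by $\omega_j$.

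Let $c=s_1\cdots s_r$ be a bipartite Coxeter element, $h$ its order, and $\dot c\in G$ a lift. We use three classical facts; see \cite{Kos} and \cite[3.16--3.19]{Hum}.
\begin{itemize}
\item $c$ has no nonzero fixed vector in $\Lambda\otimes\mathbb R$.
\item $c$ has $r$ orbits on the set of roots.
\item The eigenvalues $e^{\pm2\pi i/h}$ of $c$ are simple, and the corresponding real subspace $\Pi$ contains a strictly dominant vector.
\end{itemize}
By the first fact $1-c$ is an isogeny of $T$. So all elements of $T\dot c$ are conjugate to $\dot c$, which has finite order because $\dot c^h$ lies in the finite group $T^c$. By the first two facts $\dim\fg^{\dot c}\le r$, so $\dot c$ is regular.

We have
\begin{equation}\label{Eq: Beta}
(1-c)\omega_j=\beta_j,\qquad\text{where }\beta_j=s_1\cdots s_{j-1}\alpha_j^\vee .
\end{equation}
The coroots $\beta_j$ form a basis of $Q$. Hence $(1-c)\Lambda=Q$, and we get a surjective homomorphism
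\[
\varphi:Q\to\Lambda/Q,\qquad\varphi(v)=[(1-c)^{-1}v].
\]

Call $\mu\in\Lambda$ \emph{good} if its orthogonal projection to $\Pi$ is nonzero. In that case the real span of the $c^j\mu$ contains $\Pi$, so no root vanishes on it. Since $\Pi$ contains a strictly dominant vector, nonzero dominant coweights are good, and so are all coroots. If $\mu$ is good, so is $(1-c)\mu$.

\begin{proposition}\label{Prop: Monomial}
Let $\kappa\in H^1(\So,\Lambda/Q)$ have local monodromies $[\lambda_i]$. Choose $\mu_i\in W\lambda_i$, at least one of them good. Then $\sum_i\mu_i\in Q$, and there is a stable pair with invariants $(\ul,\varphi(\sum_i\mu_i),\kappa)$ such that $\rho$ is conjugate to $\dot c$ at every point of $\So$.
\end{proposition}

\begin{proof}
The local monodromies of $\kappa$ add up to zero, so $\sum_i\mu_i\in Q$. Put $y=(1-c)^{-1}\sum_i\mu_i\in\Lambda$.

\emph{Construction.} Isomorphism classes of $T$-bundles form the group $\Lambda\otimes\Pic\Sigma$, and $1-c$ is surjective on $\Lambda\otimes\Pic^0\Sigma$. So there is a $T$-bundle $\mathcal T$ of degree $y$ with
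\[
(1-c)\mathcal T=\sum_i\mu_i\otimes\mathcal O_\Sigma(x_i).
\]
This gives an isomorphism $c_*\mathcal T\to\mathcal T$ over $\So$ which lies in $T(\mathcal O)z^{\mu_i}$ in local trivializations at $x_i$. Put $E=\mathcal T\times^TG$. The formula $(e,u)\mapsto(e,\dot cu)$ identifies $E$ with $c_*\mathcal T\times^TG$. Composing the two maps gives an automorphism $\rho$ of $E|_{\So}$. In local trivializations of $\mathcal T$ it takes values in $T\dot c$, and at $x_i$ it lies in $T(\mathcal O)z^{\mu_i}\dot c$. Thus $(E,\rho)$ has type $\ul$ and degree $[y]$.

\emph{The class $\kappa$.} The group $T^c$ commutes with $T\dot c$. So we may multiply the transition functions of $\mathcal T$ by a locally constant $T^c$-valued cocycle on $\Sigma$ and keep the local expressions for $\rho$. The type and the degree do not change. The second invariant changes by the image of the cocycle under
\[
T^c\to Z(\widetilde G),\qquad u\mapsto\tilde u\,c(\tilde u)^{-1},
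\]
where $\tilde u$ is a lift of $u$. This homomorphism is surjective, because $1-c$ is surjective on the maximal torus of $\widetilde G$. As $H_1(\Sigma,\mathbb Z)$ is free, it is also surjective on $H^1(\Sigma,-)$. Two classes on $\So$ with the same local monodromies differ by a class on $\Sigma$, so we can reach $\kappa$.

\emph{Stability.} The root spaces and an eigenbasis for $c$ in $\mathrm{Lie}\,T$ split $\ad E$ into line bundles, which are permuted by $\Ad\rho$. Taking exterior powers gives
\[
\textstyle\bigwedge^k\ad E=\bigoplus_IL_I ,
\]
where $I$ runs over $k$-element subsets of this basis and $L_I$ is associated with $\mathcal T$ by a weight $\wt I$. The automorphism $\rho$ maps $L_I$ meromorphically to a summand $L_{cI}$ of weight $c\wt I$, with order $\langle c\wt I,\mu_i\rangle$ at $x_i$. Since $1+c+\dots+c^{h-1}=0$, we have
\begin{equation}\label{Eq: Sum}
\sum_{j=0}^{h-1}\deg L_{c^jI}=0 .
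\end{equation}

Suppose $E_P$ is an invariant reduction with $\deg\fp_E\ge0$. Put $k=\dim\fp$ and $\ell=\det\fp_E\subset\bigwedge^k\ad E$. Let $\mathcal I$ be the set of $I$ for which the projection $\ell\to L_I$ is nonzero. It is stable under $c$, and $\deg L_I\ge\deg\ell\ge0$ for $I\in\mathcal I$. By \eqref{Eq: Sum} all these degrees vanish, so all these projections are isomorphisms. Now $\rho$ acts on $\ell$ by a constant, so $L_I\to L_{cI}$ has no zeros or poles for $I\in\mathcal I$. Therefore
\[
\langle\wt I,c^j\mu_i\rangle=0\qquad\text{for all $I\in\mathcal I$ and all $i,j$.}
\]

Trivialize $\mathcal T$ at a point $x\in\So$, and let $P_x\subset G$ be the parabolic subgroup given by the reduction. We have just shown that the subtorus $S\subset T$ generated by the cocharacters $c^j\mu_i$ fixes the line $\ell_x$. Hence $S\subset P_x$. Some $\mu_i$ is good, so $T$ is the only maximal torus containing $S$, and thus $T\subset P_x$. Then $T$ acts on $\ell_x$ by the sum of the roots of the unipotent radical of $P_x$, which is nonzero. But $\rho(x)\in T\dot c$ preserves $\ell_x$, so this weight is fixed by $c$. This is a contradiction.
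\end{proof}

\section{Existence of Stable Pairs}\label{Sec: Existence}

\subsection{Raising the charges}
For fixed $\ul$, Proposition \ref{Prop: Monomial} need not reach every degree. For instance, if $N=1$ and $\lambda_1\in|\Lambda/Q|\cdot Q$, it only gives $\delta=0$. We will apply it to small charges and then deform. Put $F=\mathbb C(\!(z)\!)$, and for $\gamma\in G(F)$ consider
\[
X^{\lambda}_\gamma=\{u\in G(F)/G(\mathcal O):u^{-1}\gamma u\in G(\mathcal O)z^\lambda G(\mathcal O)\},\qquad X_\gamma^{\le\lambda}=\bigcup_{\nu\le\lambda}X^\nu_\gamma .
\]
We need the following theorem \cite[Theorem 1.2.1]{Chi}, which builds on joint work of its author with Bouthier.

\begin{theorem}[Bouthier, Chi]\label{Thm: Chi}
Let $\gamma$ be regular semisimple. If $X_\gamma^{\le\lambda}$ is nonempty, it is locally of finite type and equidimensional of dimension $\frac12d_\lambda+e(\gamma)$, where $e(\gamma)$ does not depend on $\lambda$.
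\end{theorem}

It is enough to know this for groups with simply connected derived group, since $\gamma$ lifts to such a central extension of $G$ by a torus. The theorem implies that $X^\lambda_\gamma$ is dense in $X_\gamma^{\le\lambda}$.

\begin{lemma}\label{Lemma: Raising}
Let $(E,\rho)$ be a stable pair with invariants $(\un,\delta,\kappa)$, with $\rho$ regular of finite order. Then for every $\ul\ge\un$ there is a pair with the same properties and invariants $(\ul,\delta,\kappa)$.
\end{lemma}

\begin{proof}
We raise one $\nu_i$ at a time. Trivialize $E$ on the formal disc at $x_i$, so that $\rho$ becomes $\gamma\in G(F)$. Let $Y$ be an irreducible component of $X_\gamma^{\le\lambda_i}$ through the base point. Each $u\in Y$ defines a modification $E_u$ of $E$ at $x_i$, and a pair $(E_u,\rho)$. Its degree is $\delta$ because $Y$ is connected. Its restriction to $\So$ does not depend on $u$, so neither does $\kappa$, nor the set of invariant reductions.

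This set is finite, because a regular semisimple element lies in finitely many parabolic subgroups. For each invariant reduction fix a nonzero rational section $s$ of $\det\fp_E$. Up to a constant, $\deg\fp_{E_u}$ is the order at $x_i$ of $s$ as a section of $\bigwedge^{\dim\fp}\ad E_u$. This order is upper semicontinuous in $u$. So stability holds on a nonempty open subset of $Y$, and that subset meets $X_\gamma^{\lambda_i}$ by Theorem \ref{Thm: Chi}.
\end{proof}

\subsection{Minimal charges}
Recall that each nonzero class in $\Lambda/Q$ has a smallest dominant element. It is a minuscule fundamental coweight $\omega_j$, and the root $\alpha_j$ is long. The smallest nonzero dominant element of $Q$ is $\theta^\vee$.

In type $A_{n-1}$ we write $\Lambda=\mathbb Z^n/\mathbb Z(1,\dots,1)$ and number the basis vectors so that $ce_k=e_{k+1}$, with indices modulo $n$. In type $C_n$ the coroots are $\pm e_k$ and $\pm e_k\pm e_l$, and we choose the basis so that $ce_k=e_{k+1}$ for $k<n$ and $ce_n=-e_1$. Dominant coweights will still be written as decreasing sequences.

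\begin{lemma}\label{Lemma: Minuscule}
If $\lambda\ne0$ is minuscule, then $\{\varphi(\lambda-\mu):\mu\in W\lambda\}=\Lambda/Q$.
\end{lemma}

\begin{proof}
Call this set $B$. It contains $0$. It is stable under adding $[\lambda]$, because $\varphi(\lambda-c\mu)=\varphi(\lambda-\mu)+[\mu]$. Each simple root $\alpha$ takes the value $\pm1$ on some $\mu\in W\lambda$, and then $\mu-s_\alpha\mu=\pm\alpha^\vee$. So $B$ generates $\Lambda/Q$. Outside type $A$ the subgroup generated by $[\lambda]$ has index at most two, and the lemma follows.

In type $A_{n-1}$ we have $\varphi(e_k-e_{k+1})=1\in\mathbb Z/n$, so $\varphi(\sum a_ke_k)=-\sum ka_k$ whenever $\sum a_k=0$. The orbit $W\lambda$ consists of the sums of $m$ distinct $e_k$, for some $0<m<n$. The sums of $m$ distinct elements of $\{1,\dots,n\}$ take $m(n-m)+1\ge n$ consecutive values.
\end{proof}

\begin{lemma}\label{Lemma: Next}
In types $A$ and $C$, let $\lambda\in Q$ be dominant and different from $0$ and $\theta^\vee$. Then there is a coroot $\beta$ such that the dominant conjugate of $(1-c)\beta$ is at most $\lambda$.
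\end{lemma}

\begin{proof}
Let $\Sigma_k$ be the sum of the first $k$ entries of $\lambda$. In both types the dominance order is given by comparing these sums.

In type $A_{n-1}$ take the entries with sum zero. The sequence $\Sigma_k$ is concave, $\Sigma_0=\Sigma_n=0$, and its maximum is at least $2$. If $n\ge4$, this gives $\Sigma_1,\Sigma_{n-1}\ge1$ and $\Sigma_k\ge2$ for $2\le k\le n-2$. So $\lambda\ge(1,1,0,\dots,0,-1,-1)$, and we take $\beta=e_1-e_3$. If $n=3$, then $\lambda\ge(1,1,-2)$ or $\lambda\ge(2,-1,-1)$, and we take $\beta=\pm(e_1-e_2)$. If $n=2$, then $\lambda\ge(2,-2)$, and we take $\beta=e_1-e_2$.

In type $C_n$ with $n\ge2$ we have $\theta^\vee=(1,0,\dots,0)$. So $\lambda\ge(1,1,0,\dots,0)$, and we take $\beta=e_1$.
\end{proof}

The next lemma uses a nonzero class $\kappa$ to change the degree.

\begin{lemma}\label{Lemma: Twist}
Let $(E,\rho)$ be a stable pair with invariants $(\ul,\delta,\kappa)$ such that $\rho$ is conjugate to $\dot c$ at every point of $\So$. Let $a$ be in the image of $\kappa:H_1(\So,\mathbb Z)\to\Lambda/Q$. Then there is a stable pair with invariants $(\ul,\delta+a,\kappa)$.
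\end{lemma}

\begin{proof}
Conjugate $\dot c$ to an element $s=\exp(2\pi i\,v)$ of $T$, with $v\in\Lambda\otimes\mathbb R$. The frames of $E|_{\So}$ in which $\rho=s$ form a torsor under $Z_G(s)$, and $T\subset Z_G(s)\subset N_G(T)$. Fix $x\in\So$ and a section of this torsor near $x$. Let $\Gamma\subset W$ be the monodromy group of the induced $Z_G(s)/T$-torsor.

For $\sigma\in\Gamma$ we have $\sigma v-v\in\Lambda$, and $\sigma$ multiplies a lift of $s$ to $\widetilde G$ by the central element $[\sigma v-v]$. So these classes form the image of $\kappa$. Choose $\sigma$ such that $\nu=\sigma v-v$ has class $a$. Modify $E$ at $x$ by $z^{\pm\nu}$ in the chosen frame, with the sign that adds $a$ to the degree. Since $z^\nu$ commutes with $s$, the automorphism $\rho$ remains regular at $x$. The class $\kappa$ is unchanged, as it is determined by its restriction to $\So\setminus\{x\}$.

Near $x$ an invariant reduction is given by one of the finitely many parabolic subgroups $P$ containing $s$. This $P$ contains $T$ and is normalized by $\Gamma$. So $\sigma$ fixes $\chi_P$, and $\langle\chi_P,\nu\rangle=0$. Thus the modification does not change $\deg\fp_E$.
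\end{proof}

\subsection{The exceptional case}
We next treat the one case in which the genus matters.

\begin{proposition}\label{Prop: Exceptional}
Let $G$ have type $A$ or $C$, let $\ul=(\theta^\vee,0,\dots,0)$, and let $\delta=0$ and $\kappa=0$. A stable pair with these invariants exists if and only if $g=0$.
\end{proposition}

\begin{proof}
Let $\Sigma=\mathbb P^1$ and $x_1=0$. Take a regular semisimple $s\in G$. The minimal nilpotent orbit is irreducible and spans $\fg$. So it contains an element $e$ that lies in no $\fp$ for which $P$ is a proper parabolic containing $s$. Let $E$ be trivial and $\rho=s\exp(e/z)$. This pair has the required invariants. A subbundle $\fp_E$ of nonnegative degree in the trivial bundle is constant. If it were invariant we would get $s\in P$ and $e\in\fp$. So the pair is stable.

Now let $g\ge1$, and consider any pair with these invariants. Since $\delta$ and $\kappa$ vanish, it lifts to $\widetilde G$, which is a special linear or symplectic group. The standard representation gives a vector bundle $V$ of degree zero with an automorphism $\rho$. Its only singularity is at $x_1$ and has type $(1,0,\dots,0,-1)$. We must find a proper nonzero invariant subbundle of nonnegative degree, which should be isotropic in type $C$.

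The coefficients $\tr\bigwedge^k\rho$ of the characteristic polynomial have at most one pole, which is simple. As $g\ge1$ they are constant. Let $\zeta\in\mathbb C$ be an eigenvalue, and consider
\[
\rho-\zeta:V\cap\rho^{-1}V\longrightarrow V .
\]
The source has degree $-1$, and the map is neither zero nor injective. The saturations in $V$ of its kernel and its image are proper nonzero invariant subbundles, whose degrees add up to at least $-1$. So one of them, say $U$, has nonnegative degree. This settles type $A$.

In type $C$ we use induction on the rank, starting from $Sp_2=SL_2$. Let $U_0$ be the isotropic subbundle $U\cap U^\perp$. It is the kernel of a generically surjective map $U\oplus U^\perp\to U_0^\perp$. Taking orthogonal complements preserves degrees, so $\deg U_0\ge\deg U\ge0$. If $U_0\ne0$ we are done. Otherwise $\deg U=0$ and $V=U\oplus U^\perp$ is a sum of two invariant symplectic bundles. The type of $\rho$ on each summand is symmetric under change of sign. So one summand has type $(1,0,\dots,0,-1)$, and the induction hypothesis applies to it.
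\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: Existence}]
By Lemma \ref{Lemma: Adjoint} we may take $G$ simple and adjoint. Proposition \ref{Prop: Exceptional} gives necessity. We now construct a stable pair for nonexceptional $(\ul,\delta,\kappa)$ with $\ul\ne0$. By Proposition \ref{Prop: Monomial} and Lemma \ref{Lemma: Raising}, it is enough to find coweights $\mu_i$ such that
\begin{itemize}
\item[($*$)] the dominant conjugate of $\mu_i$ is at most $\lambda_i$, some $\mu_i$ is good, and $\varphi(\sum_i\mu_i)=\delta$.
\end{itemize}

Suppose first that some $\lambda_i\notin Q$. Since $\sum_i[\lambda_i]=0$, we may assume $\lambda_1,\lambda_2\notin Q$. Let $\nu_i$ be the smallest dominant element of $\lambda_i+Q$. Take $\mu_i=\nu_i$ for $i\ne2$, so that $\mu_1$ is good. By Lemma \ref{Lemma: Minuscule} we can choose $\mu_2\in W\nu_2$ so that ($*$) holds.

From now on all $\lambda_i$ lie in $Q$, and we assume $\lambda_1\ne0$. Any $\mu_i$ not specified below is zero. If $\alpha_j$ is long, then $\beta_j\in W\theta^\vee$, and $\varphi(\beta_j)=[\omega_j]$ by \eqref{Eq: Beta}. So $\mu_1=\beta_j$ solves ($*$) for $\delta=[\omega_j]$. This covers every $\delta\ne0$. Outside types $A$ and $C$ it also covers $\delta=0$, because there $\theta^\vee=\omega_j$ for a long simple root $\alpha_j$.

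It remains to treat $\delta=0$ in types $A$ and $C$.
\begin{itemize}
\item If a second charge is nonzero, say $\lambda_2$, take $\mu_1=\theta^\vee$ and $\mu_2=-\theta^\vee$.
\item If $\lambda_1\ne\theta^\vee$, take $\mu_1=(1-c)\beta$ as in Lemma \ref{Lemma: Next}. It is good, and $\varphi(\mu_1)=[\beta]=0$.
\item If $\ul=(\theta^\vee,0,\dots,0)$ and $\kappa\ne0$, choose $a\ne0$ in the image of $\kappa$. As above, Proposition \ref{Prop: Monomial} gives a pair of type $\ul$ and degree $-a$. Apply Lemma \ref{Lemma: Twist} to it.
\item If $\ul=(\theta^\vee,0,\dots,0)$ and $\kappa=0$, then $g=0$ and Proposition \ref{Prop: Exceptional} applies.
\end{itemize}
In each case $\rho$ has finite order or only one singularity, so the pair is $t$-stable for all $t$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor: Unitary}]
By \cite[Theorem 1.1]{CH} we need a $t$-stable $GL_n$-pair of degree $k_0$ and the given type. A class $\kappa$ satisfying (1) exists if and only if $D$ is the divisor of a function $f$, and then $\kappa$ is the class of $f$. The images of $\delta$ and $\kappa$ for $PGL_n$ are their reductions modulo $n$. The reduction of $\kappa$ vanishes if and only if $f$ is an $n$-th power, that is, if and only if $D/n$ is a principal divisor. Now apply Theorem \ref{Thm: Existence}.
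\end{proof}

\section{Singularities and Irreducibility}\label{Sec: Singularities}

In this section $G$ is almost simple, and we prove Theorem \ref{Thm: Low Genus}. Let $\bH^{\ul}$ be the Hecke stack. It classifies two $G$-bundles with an isomorphism over $\So$ of type at most $\ul$. Its two projections $q_1,q_2$ to $\Bun_G$ are locally trivial in the smooth topology, with products of affine Schubert varieties as fibers. The stack $\bM^{\ul}$ is the pullback of $(q_1,q_2)$ along the diagonal of $\Bun_G$.

We transfer singularities from Schubert varieties through this local triviality, as is done for generalized slices in \cite[Lemma 2.16]{BFN} and \cite[Section 2]{Zhou}. Here we also have to check transversality to the diagonal.

\begin{proposition}\label{Prop: Local Model}
Let $g$ be arbitrary, and let $(E,\rho)$ be a pair of type $\un\le\ul$ with $H^0(\ad E\otimes K_\Sigma)^{\Ad\rho}=0$. At this point $\bM^{\ul}$ has dimension $d_{\ul}$ and is smoothly equivalent to $\prod_i\bW^{\lambda_i}_{\nu_i}$ at its base point.
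\end{proposition}

\begin{proof}
For large $m$ put $\mathcal Y=\prod_i[G(\mathcal O/z^m)\backslash\bGr^{\lambda_i}]$. By local triviality, the relative position map $\bH^{\ul}\to\mathcal Y$ is smooth. Hence $\bM^{\ul}\to\mathcal Y$ is smooth at $(E,\rho)$ provided that the restriction of $(q_1,q_2)$ to the stratum $\mathcal H^{\un}$ is transversal to the diagonal there. In that case the dimension is $\dim\bH^{\ul}-\dim\Bun_G=d_{\ul}$.

The first order deformations in $\mathcal H^{\un}$ form $H^1(\mathcal A)$, where $\mathcal A$ is the sheaf of sections $\xi$ of $\ad E$ for which $\Ad\rho(\xi)$ is also regular. Transversality means that
\[
dq_1-dq_2=1-\Ad\rho:H^1(\mathcal A)\to H^1(\ad E)
\]
is surjective. By Serre duality and the Killing form, the cokernel is dual to $H^0(\ad E\otimes K_\Sigma)^{\Ad\rho}$.
\end{proof}

\begin{lemma}\label{Lemma: Stable}
The $t$-stable locus is open in $\bM^{\ul}$, and $H^0(\ad E)^{\Ad\rho}=0$ for every $t$-stable pair.
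\end{lemma}

\begin{proof}
In a family of finite type the degrees $\deg\fp_E$ are bounded above, and $|\ord_{x_i}\chi_P(\rho)|$ is bounded in terms of $\ul$. So destabilizing reductions have finitely many numerical types, and the nonstable locus is constructible. Over a discrete valuation ring $R$, an invariant reduction on the generic fiber extends away from finitely many points of the special fiber. The limit is invariant, and its degree does not drop. The orders $\ord_{x_i}\chi_P(\rho)$ do not change, because $\chi_P(\rho)$ is a unit on $\So\times\operatorname{Spec}R$. So the nonstable locus is closed.

Let $\xi\ne0$ be an invariant section of $\ad E$. Its characteristic polynomial is constant, so its semisimple part is again an invariant section, with constant conjugacy class. If this part is nonzero, it gives a reduction to a proper Levi subgroup preserved by $\rho$. The induced reductions to two opposite parabolics have opposite $t$-degrees, so the pair is not $t$-stable.

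Otherwise $\xi$ is nilpotent. Its Jacobson--Morozov filtration at the generic point defines an invariant reduction $E_P$ and a filtration of $\ad E$ by subbundles. For $j>0$ the map $(\ad\xi)^j:\gr_{-j}\to\gr_j$ is generically invertible and commutes with $\rho$, and $\gr_{-j}$ is dual to $\gr_j$. Hence $\deg\gr_j\ge0$ and $\det(\Ad\rho|\gr_j)=\pm1$. So $\deg_tE_P\ge0$, and again the pair is not $t$-stable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: Low Genus}]
For $g\le1$ the sheaf $K_\Sigma$ embeds in $\mathcal O_\Sigma$. So (1) follows from Lemma \ref{Lemma: Stable} and Proposition \ref{Prop: Local Model}.

Let $g=0$. There is a unique $\kappa$ with local monodromies $[\lambda_i]$. The stack in (2) is nonempty by Theorem \ref{Thm: Existence}, and smooth of pure dimension $d_{\ul}$ by (1). Let $Z$ be an irreducible component. A family of finite type of $G$-bundles on $\mathbb P^1$ contains finitely many isomorphism classes. So on a dense open substack of $Z$ the underlying bundle is a fixed bundle $E$.

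The modifications $E_u$ of $E$ of type $\ul$ form an irreducible variety of dimension $d_{\ul}$. Let $Y$ be the locally closed subset where $E_u\cong E$. The pairs of type $\ul$ with underlying bundle $E$ form a stack $[\widetilde Y/\Aut E]$, where $\widetilde Y\to Y$ is an $\Aut E$-torsor. This stack has dimension $\dim Y$, so $Y$ is open and dense. On $\mathbb P^1$ the group $\Aut E$ is connected \cite{Ram}, so $[\widetilde Y/\Aut E]$ is irreducible. It remains to show that $E$ is determined by $\delta$. As the component of $\Bun_G$ of degree $\delta$ is irreducible, this follows once we prove that $H^1(\ad E)=0$.

For $u\in Y$ the map $u\mapsto E_u$ has zero differential. In other words, $dq_2$ vanishes on the kernel of $dq_1$ at $(E,E_u)$. By duality,
\[
H^0(\ad E_u\otimes K_\Sigma)\subset H^0(\ad E\otimes K_\Sigma)
\]
as spaces of rational sections. The two spaces have the same dimension, so they are equal.

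Suppose $H^1(\ad E)\ne0$, and choose $i$ with $\lambda_i\ne0$. Since $\ad E\otimes K_\Sigma$ is a sum of line bundles on $\mathbb P^1$ and has a nonzero section, it has a section $\xi$ with $\xi(x_i)\ne0$. This section is regular on $E_u$ for all $u\in Y$. Therefore $\xi(x_i)$ lies in the proper parabolic subalgebra of $\ad E|_{x_i}$ determined by the modification $u$. These subalgebras are dense in a partial flag variety. So $\xi(x_i)$ lies in all conjugates of a proper parabolic subalgebra. Their intersection is a proper ideal of $\fg$ and hence zero, a contradiction.
\end{proof}

\begin{example}
Let $G$ be almost simple and simply connected, so that $\delta$ and $\kappa$ are trivial. For $Spin_n$ with $n\ge7$ and for the exceptional groups, stable pairs exist on every $\Sigma$ for every $\ul\ne0$. For $SL_n$ and $Sp_{2n}$ the same holds, except for a single singularity of charge $\theta^\vee$ in positive genus.
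\end{example}

\begin{thebibliography}{Wang}

\bibitem[Bou]{Bou} A. Bouthier, \emph{La fibration de Hitchin--Frenkel--Ng\^o et son complexe d'intersection}, Ann. Sci. \'Ec. Norm. Sup\'er. 50 (2017).

\bibitem[BFN]{BFN} A. Braverman, M. Finkelberg and H. Nakajima, \emph{Coulomb branches of $3d$ $\mathcal N=4$ quiver gauge theories and slices in the affine Grassmannian}, Adv. Theor. Math. Phys. 23 (2019).

\bibitem[CH]{CH} B. Charbonneau and J. Hurtubise, \emph{Singular Hermitian--Einstein monopoles on the product of a circle and a Riemann surface}, Int. Math. Res. Not. 2011, no. 1, 175--216.

\bibitem[Chi]{Chi} J. Chi, \emph{Geometry of Kottwitz--Viehmann varieties}, J. Inst. Math. Jussieu 21 (2022).

\bibitem[EP]{EP} C. Elliott and V. Pestun, \emph{Multiplicative Hitchin systems and supersymmetric gauge theory}, Selecta Math. 25 (2019).

\bibitem[FN]{FN} E. Frenkel and B. C. Ng\^o, \emph{Geometrization of trace formulas}, Bull. Math. Sci. 1 (2011).

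\bibitem[Hum]{Hum} J. E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem[HM]{HM} J. Hurtubise and E. Markman, \emph{Elliptic Sklyanin integrable systems for arbitrary reductive groups}, Adv. Theor. Math. Phys. 6 (2002).

\bibitem[KW]{KW} A. Kapustin and E. Witten, \emph{Electric-magnetic duality and the geometric Langlands program}, Commun. Number Theory Phys. 1 (2007).

\bibitem[Kos]{Kos} B. Kostant, \emph{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. 81 (1959).

\bibitem[Pau]{Pau} M. Pauly, \emph{Monopole moduli spaces for compact 3-manifolds}, Math. Ann. 311 (1998).

\bibitem[Ram]{Ram} A. Ramanathan, \emph{Deformations of principal bundles on the projective line}, Invent. Math. 71 (1983).

\bibitem[Smi]{Smi} B. H. Smith, \emph{Singular $G$-monopoles on $S^1\times\Sigma$}, Canad. J. Math. 68 (2016).

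\bibitem[Wang]{Wang} X. G. Wang, \emph{Multiplicative Hitchin fibrations and the fundamental lemma}, arXiv preprint, 2024.

\bibitem[Zhou]{Zhou} Y. Zhou, \emph{Note on some properties of generalized affine Grassmannian slices}, arXiv preprint, 2020.

\end{thebibliography}

\end{document}
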